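\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\vac}{{\bf 1}}
\newcommand{\Y}{\mathcal Y}
\newcommand{\U}{\mathcal U}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\hY}{\widehat{Y}}
\newcommand{\hD}{\widehat{\mathcal D}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\PDer}{PDer}
\DeclareMathOperator{\PEnd}{PEnd}
\DeclareMathOperator{\PAut}{PAut}
\DeclareMathOperator{\pr}{pr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

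\begin{center}
{\Large\bf The universal vertex bialgebra of a nonlocal vertex algebra and its antipode}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
H. Li attached to every nondegenerate nonlocal vertex algebra $V$ a bialgebra $B(V)$ that controls all smash products $V\sharp H$. A bialgebra with the same universal property is constructed here for every $V$. For a vertex operator algebra of CFT type, it is shown to agree with $B(V)$ exactly when $V$ is nondegenerate. If $V$ is moreover simple and $C_2$-cofinite, it is proved that every pseudo endomorphism of $V$ is invertible, so that $B(V)$ is a Hopf algebra. This is shown to fail for general simple vertex operator algebras. The pseudo derivations of an arbitrary vertex operator algebra of CFT type are also determined.
\end{abstract}

\section{Introduction}

For an associative algebra $A$, Sweedler's universal measuring bialgebra \cite{sw} controls all actions of bialgebras on $A$, and hence all smash products $A\sharp H$. Its primitive elements are the derivations of $A$ and its group-like elements are the endomorphisms. It can have an antipode only if every endomorphism of $A$ is invertible. For the Weyl algebras this invertibility is the problem of Dixmier.

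In \cite{li-smash}, Li introduced vertex bialgebras $H$, their actions on a nonlocal vertex algebra $V$, and the smash products $V\sharp H$. He also attached to $V$ a differential algebra $B(V)\subset\Hom(V,V\otimes\C((x)))$. Assuming that $V$ is nondegenerate in the sense of Etingof and Kazhdan \cite{ek}, he proved that $B(V)$ is a differential bialgebra, that its primitive and group-like elements are the pseudo derivations and pseudo endomorphisms, and that actions of $H$ on $V$ correspond to homomorphisms $H\to B(V)$ \cite[Theorem 3.8, Proposition 4.8]{li-smash}. We refer to this as Li's theorem.

Smash products have since been generalized to twisted tensor products by Li and Sun \cite{ls}. Actions of vertex bialgebras have been used to deform vertex algebras by Jing, Kong, Li and Tan \cite{jklt}, and cocommutative vertex bialgebras have been studied by Han, Li and Xiao \cite{hlx}. As far as we know, the hypothesis of Li's theorem has not been removed, and the existence of an antipode for $B(V)$ has not been settled.

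In this paper we strengthen Li's theorem as follows.
\begin{enumerate}
\item[(I)] \emph{Every} nonlocal vertex algebra $V$ has a differential bialgebra $\tB(V)$ with the above primitive elements, group-like elements and universal property. It is $B(V)$ when $V$ is nondegenerate (Theorem \ref{tuniversal}).
\item[(II)] For a vertex operator algebra of CFT type, the canonical map $\tB(V)\to B(V)$ is an isomorphism if and only if $V$ is nondegenerate, if and only if $\tB(V)$ is cocommutative (Theorem \ref{tconverse}).
\item[(III)] For a simple $C_2$-cofinite vertex operator algebra of CFT type, every pseudo endomorphism is invertible, and $B(V)$ is a Hopf algebra:
$$B(V)\cong U(\PDer(V))\;\sharp\;\C[\PAut(V)]$$
(Theorem \ref{thopf}). The Lie algebra $\PDer(V)$ is computed in Theorem \ref{tpder}.
\item[(IV)] There is a simple vertex operator algebra of CFT type for which $B(V)$ is not a Hopf algebra (Theorem \ref{tcounter}).
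\end{enumerate}

The main result is (III). It does not assume rationality. A special case is that every vertex algebra endomorphism of such a $V$ is an automorphism. This is obvious for an endomorphism that fixes the conformal vector, but a general endomorphism respects neither the grading nor the increasing weight filtration. (Automorphisms that move the conformal vector were studied by Moriwaki \cite{mor}.) Invertibility is also the hypothesis under which a pseudo endomorphism gives a simple current in \cite{li-sc}; see also \cite{li-pseudo}.

The proof has three steps. A growth estimate shows that some irreducible module remains of finite length when it is pulled back along a pseudo endomorphism $\phi$. Nondegeneracy then bounds the length of the pullback of $V$ by a constant that does not depend on $\phi$. Finally, we apply this bound to the powers of $\phi$.

Several ingredients come from earlier work. The construction in (I) adapts that of Sweedler. That injectivity of $V\otimes V\to V((z))$ forces cocommutativity is the idea behind \cite[Proposition 3.10]{li-smash} and, for actions of ordinary Hopf algebras, behind the work of Dong, Ren and Yang \cite{dry}; the point of (II) is the converse. In (III) we use the spanning sets of Gaberdiel and Neitzke \cite{gn}, Buhl \cite{bu} and Miyamoto \cite{mi}, and a reduction of three-point functions of the kind used by Nahm \cite{na} and Huang \cite{hu}. The example in (IV) combines Alp\"oge's counterexample to the Jacobian conjecture (see \cite{gao}) with the chiral de Rham complex \cite{msv}. For rational $V$, a recent theorem of Han \cite{han} simplifies our description of $\PDer(V)$; it is used only in Corollary \ref{crational}. We do not give an explicit description of the group $\PAut(V)$.

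The plan of the paper is the following. Section 2 contains the construction of $\tB(V)$, and Section 3 its comparison with $B(V)$. In Section 4 we prove the invertibility of pseudo endomorphisms. In Section 5 we determine the pseudo derivations. Section 6 gives the example.

\section{Universal vertex bialgebra $\tB(V)$}

In this section we construct $\tB(V)$ for an arbitrary nonlocal vertex algebra $V$. We use the terminology of \cite{li-smash}. Unadorned tensor products are over $\C$.

Set $K=\C((x))$. Let $V_K=V\otimes K$ be the nonlocal vertex algebra with
\begin{equation}
\hY(u\otimes f,z)(v\otimes g)=f(x-z)g(x)Y(u,z)v,
\end{equation}
where $f(x-z)$ is expanded in nonnegative powers of $z$. Its translation operator is $\hD=\mathcal D-d/dx$. Set
$$E=\Hom(V,V_K)=\End_K(V_K).$$
This is an associative algebra with derivation $a\mapsto a'=[d/dx,a]$, so it is a nonlocal vertex algebra with $Y(a,z)b=a(x+z)b(x)$.

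We write $\PDer(V)$ and $\PEnd(V)$ for the sets of $K$-linear derivations and $K$-linear endomorphisms of the nonlocal vertex algebra $V_K$. They are denoted by $\PDer^-(V)$ and $\PEnd^-(V)$ in \cite{li-smash}. The invertible elements of $\PEnd(V)$ form the group $\PAut(V)$. Define a linear map
$$\mu:E\otimes E\to\Hom(V\otimes V,V_K((z))),\qquad \mu(a\otimes b)(u\otimes v)=\hY(au,z)bv.$$
Li's algebra $B(V)$ is the largest subspace $B$ of $E$ with the following properties: $B\vac\subset\C\vac$, and for every $a\in B$ the map $u\otimes v\mapsto aY(u,z)v$ belongs to $\mu(B\otimes B)$.

\begin{de}
A \emph{measuring} of $V$ is a coalgebra $C$ with a linear map $\rho:C\to E$ such that
\begin{equation}\label{emeasure}
\rho(c)\vac=\varepsilon(c)\vac,\qquad
\rho(c)\hY(u,z)v=\sum\hY(\rho(c_{(1)})u,z)\rho(c_{(2)})v
\end{equation}
for $c\in C$ and $u,v\in V$.
\end{de}

By $K$-linearity, (\ref{emeasure}) then holds for all $u,v\in V_K$. Clearly $\rho(C)\subset B(V)$. By \cite[Proposition 3.4, Lemma 4.7]{li-smash}, an $H$-module nonlocal vertex algebra structure on $V$ is the same as a measuring $\rho:H\to E$ which is also a homomorphism of nonlocal vertex algebras. We call such a $\rho$ an \emph{action} of the vertex bialgebra $H$.

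\begin{rem}\label{rli}
For $n\ge1$ let
\begin{gather*}
X_n:V^{\otimes(n+1)}\otimes\C((z_1))\cdots((z_n))\to V((z_1))\cdots((z_n)),\\
v^1\otimes\cdots\otimes v^n\otimes w\otimes f\mapsto fY(v^1,z_1)\cdots Y(v^n,z_n)w.
\end{gather*}
Then $V$ is \emph{nondegenerate} if and only if every $X_n$ is injective \cite[Remark 3.7]{li-smash}. In that case, by \cite[Theorem 3.8]{li-smash}, $\mu$ is injective on $B(V)\otimes B(V)$, and $B(V)$ is a differential bialgebra whose inclusion into $E$ is a measuring.
\end{rem}

\begin{lem}\label{lterminal}
There is a measuring $\pi:\tB(V)\to E$ such that for every measuring $\rho:C\to E$ there is a unique coalgebra map $f:C\to\tB(V)$ with $\pi f=\rho$. Let $\pi_n:\tB(V)\to E^{\otimes n}$ be the iterated comultiplication followed by $\pi^{\otimes n}$, with $\pi_0=\varepsilon$. Then $\bigcap_{n\ge0}\ker\pi_n=0$.
\end{lem}

\begin{proof}
Let $p:T\to E$ be the cofree coalgebra on the vector space $E$ \cite[Section 6.4]{sw}. Thus every linear map from a coalgebra to $E$ lifts uniquely to a coalgebra map into $T$. Let $\tB=\tB(V)$ be the sum of all subcoalgebras of $T$ on which $p$ is a measuring, and let $\pi=p|_{\tB}$. As (\ref{emeasure}) is linear in $c$, $\pi$ is a measuring. The image of the lift of any measuring is one of these subcoalgebras. This proves the first assertion.

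The space $I=\bigcap_n\ker\pi_n$ is the annihilator of the unital subalgebra of $\tB^*$ generated by the $\lambda\pi$ with $\lambda\in E^*$. Hence it is a coideal, and $\pi$ induces a measuring on $\tB/I$. By uniqueness the resulting composite $\tB\to\tB/I\to\tB$ is the identity. So $I=0$.
\end{proof}

\begin{thm}\label{tuniversal}
For every nonlocal vertex algebra $V$, $\tB(V)$ is a differential bialgebra and $\pi:\tB(V)\to B(V)$ is a homomorphism of differential algebras. Furthermore:
\begin{enumerate}
\item[a)] $\pi$ maps the primitive elements bijectively onto $\PDer(V)$ and the group-like elements bijectively onto $\PEnd(V)$.
\item[b)] For every vertex bialgebra $H$, the map $f\mapsto\pi f$ is a bijection from the vertex bialgebra homomorphisms $H\to\tB(V)$ to the actions of $H$ on $V$. The map $1\otimes f:V\sharp H\to V\sharp\tB(V)$ is a homomorphism.
\item[c)] If $V$ is nondegenerate, $\pi$ is an isomorphism of differential bialgebras.
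\end{enumerate}
\end{thm}

\begin{proof}
Since (\ref{emeasure}) holds on $V_K$, the map $m\otimes n\mapsto\pi(m)\pi(n)$ is a measuring on $\tB\otimes\tB$. So is the unit map $\C\to E$. They lift to coalgebra maps $\tB\otimes\tB\to\tB$ and $\C\to\tB$. The associativity and unit axioms follow from the uniqueness of lifts. Thus $\tB$ is a bialgebra and $\pi$ is an algebra homomorphism.

Let $P=\C e\oplus\C d$ be the coalgebra with $\Delta e=e\otimes e$ and $\Delta d=d\otimes e+e\otimes d$. Differentiating (\ref{emeasure}) with respect to $x$ shows that
$$e\otimes m\mapsto\pi(m),\qquad d\otimes m\mapsto\pi(m)'$$
is a measuring on $P\otimes\tB$. Let $\theta$ be its lift. By uniqueness $\theta(e\otimes m)=m$. Set $\partial m=\theta(d\otimes m)$. Then
$$\varepsilon\partial=0,\qquad \Delta\partial=(\partial\otimes1+1\otimes\partial)\Delta,\qquad \pi(\partial m)=\pi(m)'.$$
Hence every $\pi_n$ is an algebra homomorphism that intertwines $\partial$ with the derivation of $E^{\otimes n}$. As the $\pi_n$ have no common kernel, $\partial$ is a derivation. So $\tB$ is a differential bialgebra, and the $\pi_n$ are homomorphisms of nonlocal vertex algebras.

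a) Group-like elements are coalgebra maps $\C\to\tB$, and measurings on $\C$ are pseudo endomorphisms. Primitive elements are coalgebra maps $P\to\tB$ with $e\mapsto1$, and measurings on $P$ with $e\mapsto1$ are pseudo derivations. Now apply Lemma \ref{lterminal}.

b) The map $\pi$ is an action, hence so is every $\pi f$. Conversely, let $\rho$ be an action and let $f$ be its unique lift as a coalgebra map. Then $\pi_nf$ is the iterated comultiplication of $H$ followed by $\rho^{\otimes n}$, so it is a homomorphism of nonlocal vertex algebras. Therefore every $\pi_n$ kills $f(\vac)-1$ and $f(g_kh)-f(g)_kf(h)$ for $g,h\in H$ and $k\in\Z$. Thus $f$ is a homomorphism. The assertion on $1\otimes f$ is immediate from the formula
$$Y^\sharp(u\otimes g,x)(v\otimes h)=\sum Y(u,x)\rho(g_{(1)})v\otimes Y(g_{(2)},x)h.$$

c) The inclusion of $B(V)$ into $E$ lifts to a coalgebra map $\sigma:B(V)\to\tB$ with $\pi\sigma=1$. As $\mu$ is injective on $B(V)\otimes B(V)$, (\ref{emeasure}) shows that $\pi:\tB\to B(V)$ is a coalgebra map. By uniqueness $\sigma\pi=1$.
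\end{proof}

\section{Nondegeneracy and cocommutativity}

In this section we show that, for vertex operator algebras, nondegeneracy is also necessary for Li's theorem to hold with $B(V)$ itself.

From now on $V$ is a vertex operator algebra \emph{of CFT type}: $V=\bigoplus_{n\ge0}V_n$ with $\dim V_n<\infty$ and $V_0=\C\vac$. Its conformal vector is $\omega$, and $V_+=\bigoplus_{n>0}V_n$. A \emph{module} is a module for $V$ as a vertex algebra, that is, a weak module.

If $u_n=0$ for all $n\ge0$, then $L(0)u=\omega_1u=0$ by skew symmetry. Hence the map
$$u\mapsto u^-=\sum_{n\ge0}u_nx^{-n-1}$$
is injective on $V_+$. Its values lie in $\PDer(V)$ \cite[Proposition 2.10]{li-smash}. Since $L(-1)u=0$ implies $u^-=0$, the operator $L(-1)$ is also injective on $V_+$.

Let $W$ be a module and let $\Bbbk\supset\C$ be a field. Consider the $\Bbbk((z))$-linear map
$$\Y:V\otimes W\otimes\Bbbk((z))\to(W\otimes\Bbbk)((z)),\qquad v\otimes w\otimes f\mapsto fY_W(v,z)w.$$
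Write $u^{(1)}_n$ and $u^{(2)}_n$ for the actions of $u_n$ on the first and second factors. The Jacobi identity says that for $m,n\in\Z$,
\begin{multline}\label{ejacobi}
\Y\Big(\sum_{i\ge0}\binom miz^{m-i}u^{(1)}_{n+i}t+\sum_{i\ge0}\binom ni(-z)^{n-i}u^{(2)}_{m+i}t\Big)\\
=\sum_{i\ge0}\binom ni(-z)^iu_{m+n-i}\Y(t).
\end{multline}
The second assertion of the next lemma is a variant of the main result of \cite{li-simple}.

\begin{lem}\label{lkernel}
The kernel of $\Y$ is stable under all $u^{(1)}_n$ and $u^{(2)}_n$. If $V$ is simple and $W$ is an irreducible ordinary module, then $\Y$ is injective.
\end{lem}

\begin{proof}
Let $\Y(t)=0$. Choose $m$ such that $u^{(2)}_jt=0$ for $j\ge m$. By (\ref{ejacobi}), $\sum_i\binom miz^{m-i}u^{(1)}_{n+i}t\in\ker\Y$ for every $n$. As $u^{(1)}_nt=0$ for large $n$, descending induction gives $u^{(1)}_nt\in\ker\Y$ for all $n$. The second factor is treated in the same way.

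Under the additional assumptions, the algebra generated by the modes acts densely on $V$ and on $W$, by Schur's lemma and the Jacobson density theorem. A nonzero kernel would therefore contain some $\vac\otimes w\otimes f\ne0$. But the image of this vector is $fw\neq0$.
\end{proof}

\begin{lem}\label{lxone}
If $X_1$ is injective, then every $X_n$ is injective.
\end{lem}

\begin{proof}
For $n\ge2$, $X_n$ is the composite of the map
$$v^1\otimes\cdots\otimes v^n\otimes w\otimes f\mapsto f\,v^1\otimes Y(v^2,z_2)\cdots Y(v^n,z_n)w$$
into $(V\otimes V\otimes\C((z_1)))((z_2))\cdots((z_n))$ with the injective map that applies $X_1$ to each coefficient. Let $t$ be in the kernel of the first map. Apply any linear functional to the first factor of $t$ and take the coefficient of any power of $z_1$. The result lies in $\ker X_{n-1}$, which is zero by induction. So $t=0$.
\end{proof}

\begin{thm}\label{tconverse}
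For a vertex operator algebra $V$ of CFT type the following are equivalent:
\begin{enumerate}
\item[a)] $V$ is nondegenerate.
\item[b)] The map $V\otimes V\to V((z))$, $u\otimes v\mapsto Y(u,z)v$, is injective.
\item[c)] $\mu$ is injective on $B(V)\otimes B(V)$.
\item[d)] $\pi:\tB(V)\to B(V)$ is injective.
\item[e)] $\tB(V)$ is cocommutative.
\end{enumerate}
\end{thm}

\begin{proof}
By Remark \ref{rli} and Theorem \ref{tuniversal}, a) implies c) and d).

Assume b). The kernel of $X_1$ is stable under $L(-1)\otimes1+d/dz$. By Lemma \ref{lkernel} it is stable under $L(-1)\otimes1=\omega_0^{(1)}$, hence under $d/dz$. Suppose that it is nonzero. Take a nonzero element with the fewest nonzero coordinates in a basis of $V\otimes V$, scaled so that one coordinate is $1$. Its derivative has fewer nonzero coordinates and so vanishes. The element then lies in $V\otimes V$, contrary to b). Now a) follows from Lemma \ref{lxone}.

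Assume d). Taking $v=\vac$ in (\ref{emeasure}) shows that every $\pi(m)$ commutes with $\hD$. Skew symmetry in $V_K$ then gives
$$\pi(m)\hY(u,z)v=e^{z\hD}\pi(m)\hY(v,-z)u=\sum\hY(\pi(m_{(2)})u,z)\pi(m_{(1)})v.$$
So $\pi$ is also a measuring on the opposite coalgebra of $\tB(V)$. As $\pi$ is injective, its lift is the identity map. This proves e).

It remains to show that c) and e) both fail if b) fails. Let $I\ne0$ be the kernel of the map in b). By Lemma \ref{lkernel}, $I$ is stable under the modes acting on either factor. So it contains a nonzero element $\sum_iu^i\otimes v^i$ of some $V_p\otimes V_q$. The vacuum axioms give $p,q>0$. Applying $L(-1)\otimes1$ if necessary, we may assume that $p\ne q$. As $u\mapsto u^-$ is injective on $V_+$, the tensor
$$\tau=\sum_i(u^i)^-\otimes(v^i)^-\in\PDer(V)\otimes\PDer(V)$$
is not symmetric. Let $a,b\in V$. By skew symmetry,
$$u_ma=\sum_{j\ge0}\frac{(-1)^{m+j+1}}{j!}L(-1)^ja_{m+j}u,$$
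so $\sum_iu^i_ma\otimes v^i_nb\in I$ for all $m,n$. Therefore
$$\mu(\tau)(a\otimes b)=\sum_{m,n\ge0}(x-z)^{-m-1}x^{-n-1}\sum_iY(u^i_ma,z)v^i_nb=0,$$
and c) fails. Now make $C=\C e\oplus\PDer(V)\oplus\C c$ a coalgebra by
$$\Delta e=e\otimes e,\qquad\Delta\psi=\psi\otimes e+e\otimes\psi,\qquad\Delta c=c\otimes e+e\otimes c+\tau,$$
with $\varepsilon(e)=1$ and $\varepsilon(\psi)=\varepsilon(c)=0$. Since $\mu(\tau)=0$, the map $e\mapsto1$, $\psi\mapsto\psi$, $c\mapsto0$ is a measuring. Its lift $f$ satisfies $(\pi\otimes\pi)\Delta f(c)=\tau$. So e) fails.
\end{proof}

\begin{example}\label{exsquare}
Let $\langle\alpha,\alpha\rangle=2$, and let $V$ be the split square-zero extension of the lattice vertex operator algebra $V_{2\Z\alpha}$ by its module $V_{\alpha+2\Z\alpha}$. Then $V$ is $C_2$-cofinite and of CFT type, and b) fails. The projection onto $V_{2\Z\alpha}$ is a noninvertible endomorphism. So simplicity cannot be omitted from Theorem \ref{thopf} below.
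\end{example}

\section{Pseudo endomorphisms and the antipode}

In this section $V$ is a simple vertex operator algebra of CFT type that is $C_2$-cofinite, that is, the vectors $u_{-2}v$ span a subspace of finite codimension. We prove that $\PEnd(V)=\PAut(V)$.

We use the following two results; see \cite[Lemma 2.4, Theorem 2.7 and its proof]{mi}.
\begin{enumerate}
\item[(M1)] There is a finite set $X$ of homogeneous vectors of $V_+$ such that the submodule generated by any vector $w$ of any module is spanned by the vectors
$$u^1_{n_1}\cdots u^k_{n_k}w\qquad(k\ge0,\ u^i\in X,\ n_1<\cdots<n_k).$$
\item[(M2)] Up to isomorphism there are finitely many irreducible modules $M^i$, all ordinary. Let $\lambda_i$ be their lowest weights and let $\Lambda=\bigcup_i(\lambda_i+\N)$. Every module $W$ is the direct sum of the generalized $L(0)$-eigenspaces $W_{[h]}$ with $h\in\Lambda$.
\end{enumerate}

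For $n_0\in\N$, call a monomial $u^1_{n_1}\cdots u^k_{n_k}$ with $u^i\in X$ \emph{$n_0$-ordered} if $n_1<\cdots<n_k<n_0$. Its \emph{length} is $k$ and its \emph{degree} is $\sum_i(\wt u^i-n_i-1)$.

\begin{lem}\label{lcount}
Fix $n_0$. For $p\ge1$, an $n_0$-ordered monomial of degree at most $p$ has length at most $2n_0+\sqrt{2p}$. The number of such monomials is at most $e^{c\sqrt p}$, where $c$ does not depend on $p$.
\end{lem}

\begin{proof}
We have $p\ge-\sum_in_i\ge k(k+1)/2-kn_0$. Hence $(k-n_0)^2\le2p+n_0^2$, which gives the first assertion. There are at most $(|X|+1)^{n_0}$ choices for the factors with $n_i\ge0$. The negative $n_i$ satisfy $\sum|n_i|\le p+n_0^2$, so the other factors are determined by $|X|$ partitions of size at most $p+n_0^2$. The number of partitions of $n$ is at most $e^{\pi\sqrt{2n/3}}$, and the second assertion follows.
\end{proof}

In particular, a finitely generated module $W$ has finite-dimensional spaces $W_{[h]}$. Every nonzero subquotient of $W$ has an irreducible subquotient, so it has some $\lambda_i$ as a weight. Hence $W$ has finite length.

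Let $C_1(W)$ be the span of the vectors $u_{-1}w$ with $u\in V_+$ and $w\in W$. For a finite set $S\subset\Lambda$ put $W_S=\bigoplus_{h\in S}W_{[h]}$. Denote the projections onto $W_{[h]}$ and $W_S$ by $\pr_h$ and $\pr_S$. Let $\U$ be the free associative algebra on the symbols $u_n$. It acts on every module.

\begin{lem}\label{luniform}
There are a finite set $S\subset\Lambda$ containing all $\lambda_i$ and an integer $N$ such that the following hold for every module $W$:
\begin{enumerate}
\item[a)] If $h\notin S$, then $W_{[h]}\subset C_1(W)$.
\item[b)] Let $h\notin S$ and $y\in W_{[h]}$. If $u_ky=0$ for all homogeneous $u\in V_+$ and all $k\ge2\wt u-1$, then $y=0$.
\item[c)] The operators $\bar\alpha=\pr_S\circ\,\alpha|_{W_S}$, for $\alpha\in\U$, form a space of dimension at most $N$ over $\C$.
\end{enumerate}
\end{lem}

\begin{proof}
a) Since $j!\,u_{-j-1}=(L(-1)^ju)_{-1}$, a vector in (M1) with $n_1<0$ lies in $C_1$. Only finitely many of the others are nonzero. So $C_1(M^i)$ has finite codimension in $M^i$, and we can choose $S$ such that a) holds for every $M^i$. The property passes to extensions and to sums of submodules, hence to all modules.

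b) We may assume that $y$ generates $W$. Let $W'$ be the contragredient module. For $u\in V_d$ with $d>0$, the operator $u_{-1}$ on $W'$ is the transpose of
$$(-1)^d\sum_{j=0}^d\frac1{j!}(L(1)^ju)_{2d-1-j}.$$
The terms with $j<d$ kill $y$ by assumption. The term with $j=d$ is a multiple of $\vac_{d-1}=0$. Thus $y$ is orthogonal to $C_1(W')$, which contains $W'_{[h]}$ by a). So $y=0$.

c) The real parts of the elements of $\Lambda$ are bounded below. So there is an $n_0\in\N$, independent of $W$, such that
\begin{equation}\label{enzero}
u_nW_S=0\qquad\text{for }u\in X,\ n\ge n_0.
\end{equation}
Let $N$ be the number of $n_0$-ordered monomials whose degree is a difference of two elements of $S$. By (M1), $\dim\pr_S(\U w)\le N$ for every module $W$ and every $w\in W_S$. Suppose that $N+1$ operators $\bar\alpha$ are linearly independent. Then they remain independent on some finite set $w^1,\dots,w^j\in W_S$. Their values on the single vector $(w^1,\dots,w^j)$ of $(W^{\oplus j})_S$ are therefore independent, a contradiction.
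\end{proof}

We fix $S$, $N$ and $n_0$ as in this lemma and (\ref{enzero}). They depend only on $V$.

\begin{de}
A \emph{module over $K$} is a module $W$ with a $K$-vector space structure, extending its complex structure, for which all modes are $K$-linear. Its \emph{size} is
$$s(W)=\dim_KW_S\in\N\cup\{\infty\}.$$
\end{de}

Size is additive on short exact sequences. By the density theorem, $M^i\otimes K$ is irreducible as a module over $K$. A nonzero module over $K$ contains a copy of some $M^i$, and hence a copy of $M^i\otimes K$. In particular its size is positive.

Let $M$ be a module. Then $M\otimes K$ is a $V_K$-module with $\hY_M(v\otimes f,z)=f(x-z)Y_M(v,z)$, that is,
\begin{equation}\label{emodes}
(v\otimes f)_n=\sum_{j\ge0}\frac{(-1)^j}{j!}f^{(j)}(x)v_{n+j}.
\end{equation}
For $\phi\in\PEnd(V)$, let $M^\phi$ be the pullback of $M\otimes K$ along the homomorphism $\phi:V\to V_K$. It is a module over $K$, on which $u_n$ acts as $\phi(u)_n$. Note that its weights are the eigenvalues of $\phi(\omega)_1$, so it is not clear a priori that its size is finite.

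\begin{prop}\label{pgrowth}
For every $\phi\in\PEnd(V)$ there is an irreducible module $M$ with $s(M^\phi)<\infty$.
\end{prop}

\begin{proof}
For real $p$ set
$$M^i_{\le p}=\bigoplus_{n\in\N,\ n\le p}M^i_{[\lambda_i+n]},\qquad g(p)=\min_i\dim M^i_{\le p}.$$
By (M1) and (\ref{enzero}), $M^i_{\le p}$ is spanned by the $n_0$-ordered monomials of degree at most $p$ applied to any one nonzero vector of lowest weight. So Lemma \ref{lcount} gives
\begin{equation}\label{eupper}
1\le g(p)\le e^{c\sqrt p}\qquad\text{for }p\ge1.
\end{equation}
Choose an integer $r\ge1$ such that $\phi(u)\in\bigoplus_{n\le\wt u+r}V_n\otimes K$ for all $u\in X$. By (\ref{emodes}), a monomial of length $k$ and degree at most $p$, acting on $(M^i)^\phi$, maps
\begin{equation}\label{eshift}
M^i_{\le q}\otimes K\quad\text{into}\quad M^i_{\le q+p+rk}\otimes K.
\end{equation}

Suppose that every $(M^i)^\phi$ has infinite size. Fix an integer $\ell>e^{cr}$ and an index $i$. Each $M^j\otimes K$ has finite size, so there is a chain
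$$0=W^0\subset W^1\subset\cdots\subset W^\ell\subset(M^i)^\phi$$
of submodules over $K$ with $W^j/W^{j-1}\cong M^{i_j}\otimes K$. Let $w^j\in W^j$ lift a nonzero lowest weight vector of $M^{i_j}$. Apply all $n_0$-ordered monomials of degree at most $p$ to $w^1,\dots,w^\ell$. The vectors obtained from $w^j$ lie in $W^j$ and span $M^{i_j}_{\le p}\otimes K$ modulo $W^{j-1}$. So the $K$-span of all these vectors has dimension at least $\ell g(p)$.

On the other hand, by (\ref{eshift}) and the bound on lengths in Lemma \ref{lcount}, this span lies in $M^i_{\le p+r\sqrt{2p}+b}\otimes K$, where $b$ does not depend on $p$. We may take the same $b$ for all $i$. Taking the minimum over $i$, we obtain
$$g(p+r\sqrt{2p}+b)\ge\ell g(p)\qquad\text{for }p\ge1.$$
For large $q$ we have $(q+r)^2\ge q^2+\sqrt2\,rq+b$, and so $g((q+r)^2)\ge\ell g(q^2)$. Fix such a $q$ and iterate. With (\ref{eupper}) this gives $\ell^n\le e^{c(q+nr)}$ for all $n$, contrary to the choice of $\ell$.
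\end{proof}

The essential point of the next result is that the bound does not depend on $\phi$.

\begin{prop}\label{pbound}
For every $\phi\in\PEnd(V)$ we have $s(V^\phi)\le N^2$.
\end{prop}

\begin{proof}
Take $M$ as in Proposition \ref{pgrowth}. Set
$$A=V^\phi,\qquad W=M^\phi,\qquad F=K((z)),\qquad T=V\otimes M\otimes F.$$
By Lemma \ref{lkernel} with $\Bbbk=K$, the $F$-linear map $\Y:T\to W((z))$ is injective.

Let $\iota:K\to F$ be the field embedding $f(x)\mapsto f(x-z)$. We identify
$$T=(A\otimes_{K,\iota}F)\otimes_F(W\otimes_KF),$$
so that $a=v\otimes f\in A$ and $w=m\otimes g\in W$ give the vector $a\boxtimes w=v\otimes m\otimes f(x-z)g(x)$. Then $\Y(a\boxtimes w)=\hY_M(a,z)w$.

For the rest of the proof all modes act through $\phi$. Thus $u^{(1)}_n$ and $u^{(2)}_n$ are the $F$-linear operators on $T$ induced by $\phi(u)_n$ on $A$ and on $W$, and $u_n$ acts on $W((z))$ as $\phi(u)_n$. With this meaning (\ref{ejacobi}) still holds. Indeed, for $t=a\boxtimes w$ it is the Jacobi identity of the $V_K$-module $M\otimes K$ for the vectors $\phi(u)$ and $a$, and both sides are $F$-linear in $t$.

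The space $T$ is the direct sum of the $F$-spans $T(h_1,h_2)$ of $A_{[h_1]}\boxtimes W_{[h_2]}$. Let $T_S$ be the sum of those with $h_1,h_2\in S$. Then $\dim_FT_S=s(A)s(W)$.

\medskip\noindent
\emph{Claim. Let $T'\subset T$ be an $F$-subspace stable under all $u^{(1)}_n$ and $u^{(2)}_n$. If $\pr_S\Y(T'\cap T_S)=0$, then $T'=0$.}
\medskip

The space $T'$ is the direct sum of the spaces $T'(h_1,h_2)=T'\cap T(h_1,h_2)$. As $\Y$ is injective, it suffices to show that
$$\pr_h\Y(T'(h_1,h_2))=0$$
for all triples $(h,h_1,h_2)$. This is trivial outside $\Lambda^3$ and holds by assumption on $S^3$. On $\Lambda^3$ we use induction on the real part of $h+h_1+h_2$, whose values form a well-ordered set. There are three cases.

Suppose that $h_1\notin S$. Apply Lemma \ref{luniform} a) to the first action on $\bigoplus_{h'}T'(h',h_2)$. It shows that $T'(h_1,h_2)$ is spanned by vectors $u^{(1)}_{-1}t$ with $u\in V_d$, $d>0$ and $t\in T'(h_1-d,h_2)$. By (\ref{ejacobi}) with $(m,n)=(0,-1)$,
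$$\Y(u^{(1)}_{-1}t)=\sum_{i\ge0}z^iu_{-1-i}\Y(t)+\sum_{i\ge0}z^{-1-i}\Y(u^{(2)}_it).$$
After applying $\pr_h$, the terms on the right involve the triples $(h-d-i,h_1-d,h_2)$ and $(h,h_1-d,h_2+d-i-1)$. They vanish by induction.

Suppose that $h_2\notin S$. In the same way it suffices to consider $u^{(2)}_{-1}t$ with $u\in V_d$, $d>0$ and $t\in T'(h_1,h_2-d)$. By (\ref{ejacobi}) with $(m,n)=(-1,0)$,
$$\Y(u^{(2)}_{-1}t)=u_{-1}\Y(t)-\sum_{i\ge0}(-1)^iz^{-1-i}\Y(u^{(1)}_it).$$
The triples involved are $(h-d,h_1,h_2-d)$ and $(h,h_1+d-i-1,h_2-d)$, so induction applies again.

Suppose that $h\notin S$. Let $t\in T'(h_1,h_2)$, $u\in V_d$ with $d>0$, and $k\ge2d-1$. By (\ref{ejacobi}) with $(m,n)=(k,0)$,
$$u_k\pr_h\Y(t)=\pr_{h+d-k-1}\Y\Big(\sum_{i\ge0}\binom kiz^{k-i}u^{(1)}_it+u^{(2)}_kt\Big).$$
On the right $h$ is lowered by at least $d$, while $h_1+h_2$ is raised by at most $d-1$. So the right side vanishes by induction. By Lemma \ref{luniform} b), every coefficient of $\pr_h\Y(t)$ is zero. This proves the claim.

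By Lemma \ref{luniform} c), choose $\alpha_1,\dots,\alpha_N\in\U$ such that the $\bar\alpha_i$ span the operators $\bar\alpha$ on $A_S$. Choose $\beta_1,\dots,\beta_N$ similarly for $W_S$. Define an $F$-linear map
$$\Theta:T_S\to W_S((z))^{\oplus N^2},\qquad t\mapsto\big(\pr_S\Y((\bar\alpha_i\otimes\bar\beta_j)t)\big)_{i,j}.$$
Let $\Theta(t)=0$, and let $T'$ be the $F$-span of all $(\alpha\otimes\beta)t$ with $\alpha,\beta\in\U$. A vector of $T'\cap T_S$ equals its own projection to $T_S$, so it is an $F$-linear combination of the $(\bar\alpha_i\otimes\bar\beta_j)t$. The claim gives $T'=0$, and so $t=0$.

Thus $\Theta$ is injective. Since $s(W)$ is finite, $W_S((z))$ has dimension $s(W)$ over $F$. Hence $s(A)s(W)\le N^2s(W)$, and we may cancel $s(W)>0$.
\end{proof}

We now have our main result.

\begin{thm}\label{thopf}
Let $V$ be a simple $C_2$-cofinite vertex operator algebra of CFT type. Then every pseudo endomorphism of $V$ is invertible. In particular, every endomorphism of $V$ as a vertex algebra is an automorphism. Furthermore, $B(V)$ is a cocommutative Hopf algebra, and multiplication gives an isomorphism of Hopf algebras
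$$U(\PDer(V))\;\sharp\;\C[\PAut(V)]\cong B(V),$$
where $\PAut(V)$ acts on $\PDer(V)$ by conjugation.
\end{thm}

\begin{proof}
Let $\phi\in\PEnd(V)$. Its kernel is a proper submodule over $K$ of $V\otimes K$, so it is zero. Suppose that $\phi$ is not surjective. Then for every $n$ the chain
$$V_K\supset\phi(V_K)\supset\cdots\supset\phi^n(V_K)\supset0$$
is strictly decreasing. Each nonzero term is a $K$-subspace and a vertex subalgebra containing $\phi^n(V)$, so it is a submodule of $V^{\phi^n}$ over $K$. Hence $s(V^{\phi^n})\ge n+1$. For $n=N^2$ this contradicts Proposition \ref{pbound}. Thus $\phi$ is bijective, and its inverse is again a pseudo endomorphism. An endomorphism of $V$ is the special case in which $\phi$ does not depend on $x$.

By Lemma \ref{lkernel} and Theorems \ref{tuniversal} and \ref{tconverse}, $B(V)\cong\tB(V)$ is a cocommutative bialgebra. Since $\C$ is algebraically closed, it is pointed. A pointed bialgebra whose group-like elements are invertible has an antipode \cite[Lemma 5.2.10]{mon}. By the Cartier--Kostant theorem \cite[Section 5.6]{mon}, a cocommutative Hopf algebra over $\C$ is the smash product of the enveloping algebra of its primitive elements with the group algebra of its group-like elements.
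\end{proof}

As a consequence, the commutation relation of a smash product can be reversed, although no antipode is assumed for $H$. For $a\in E$ we write $a(x_1-x_2)$ for the result of substituting $x_1-x_2$ for $x$.

\begin{coro}
Let $V$ be as in Theorem \ref{thopf} and let $\gamma$ be the antipode of $B(V)$. Let $\rho$ be an action of any vertex bialgebra $H$ on $V$, and put $\bar\rho=\gamma\rho$. Then for $u\in V$ and $h\in H$ we have, on $V\sharp H$,
$$Y^\sharp(u,x_2)Y^\sharp(h,x_1)=\sum Y^\sharp(h_{(2)},x_1)\,Y^\sharp\big(\bar\rho(h_{(1)})(x_1-x_2)u,x_2\big).$$
\end{coro}

\begin{proof}
By \cite[Theorem 4.9]{li-smash},
$$Y^\sharp(h,x_1)Y^\sharp(v,x_2)=\sum Y^\sharp\big(\rho(h_{(1)})(x_1-x_2)v,x_2\big)Y^\sharp(h_{(2)},x_1)$$
for $v\in V$. So the right side of the assertion is
$$\sum Y^\sharp\big((\rho(h_{(2)})\bar\rho(h_{(1)}))(x_1-x_2)u,x_2\big)Y^\sharp(h_{(3)},x_1).$$
Now $\rho:H\to B(V)$ is a coalgebra map, and $\sum a_{(2)}\gamma(a_{(1)})=\varepsilon(a)$ for $a\in B(V)$ by cocommutativity.
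\end{proof}

\section{Pseudo derivations}

In this section we determine $\PDer(V)$ for an arbitrary vertex operator algebra $V$ of CFT type.

For $u\in V$ and $f\in K[\log x]$ set
$$\Phi(u,f)=\sum_{n\ge0}\frac{(-1)^n}{n!}f^{(n)}(x)u_n.$$
This construction goes back to \cite{ek}. By \cite[Proposition 2.10]{li-smash}, $\Phi(u,f)$ is a derivation from $V$ to $V\otimes K[\log x]$, so it lies in $\PDer(V)$ whenever it does not involve $\log x$. We obtain a linear map $\Phi:V_K\to\PDer(V)$, which is the map $w\mapsto w_0$ of the vertex algebra $V_K$. Note that
\begin{equation}\label{ephi}
\Phi(\vac,f)=0,\qquad\Phi(L(-1)u,f)=\Phi(u,f')=\Phi(u,f)'.
\end{equation}
Let $\Der_0(V)$ be the space of derivations of $V$ that preserve weights. Let $J$ be the kernel of the map $V_1\to\Der_0(V)$, $h\mapsto h_0$, and let $O$ be a linear complement of its image. For $h\in J$ we have
$$\Phi(h,\log x)=-\sum_{n\ge1}\frac{h_n}{n}x^{-n}\in\PDer(V).$$

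The following fact is standard; we include the short proof.

\begin{lem}\label{lzero}
If $u\in V$ and $u_0=0$, then $u\in\C\vac+J+L(-1)V$.
\end{lem}

\begin{proof}
We may assume that $u\in V_n$ with $n\ge2$. By skew symmetry,
$$0=u_0\omega=L(-1)\big((n-1)u+L(-1)v\big)$$
for some $v\in V_{n-1}$. Now use the injectivity of $L(-1)$ on $V_+$.
\end{proof}

\begin{thm}\label{tpder}
For every vertex operator algebra $V$ of CFT type,
$$\PDer(V)=\Phi(V_K)\oplus O\oplus\Phi(J,\log x),\qquad
\ker\Phi=\hD V_K+\vac\otimes K+J.$$
\end{thm}

\begin{proof}
Let $\psi\in\PDer(V)$. It commutes with $\hD=L(-1)-d/dx$, so
$$\psi'=[L(-1),\psi]=-\Phi(\psi\omega).$$
Write $-\psi\omega=w'+u\otimes x^{-1}$ with $w\in V_K$ and $u\in V$. Then $(\psi-\Phi(w))'=u^-$. Taking the residue gives $u_0=0$. Hence
$$\psi=\Phi(w)+\Phi(u,\log x)+d,$$
where $d$ does not depend on $x$ and so is a derivation of $V$. By Lemma \ref{lzero} and (\ref{ephi}), $\Phi(u,\log x)$ lies in $\Phi(V_K)+\Phi(J,\log x)$.

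We have $(d\omega)_0=[d,L(-1)]=0$. So $d\omega\in\C\vac+h+L(-1)v$ with $h\in J$ and $v=\sum_nv^n$, $v^n\in V_n$. Then $[d,L(0)]=(d\omega)_1=h_1-v_0$. Set
$$d_1=h_1+\sum_{n\ne1}\frac{v^n_0}{n-1}.$$
This lies in $\Phi(V_K)$, because $h_1=-\Phi(h,x)$. We get $[d-d_1,L(0)]=-v^1_0$. The right side preserves weights, while the weight-preserving component of the left side is zero. So both vanish, and $d-d_1\in\Der_0(V)=\Phi(V_1)\oplus O$. This proves that the three summands span $\PDer(V)$.

Let $Q$ be a graded complement of $L(-1)V$ in $V_+$. Induction on the weight gives $V_K=Q\otimes K+\hD V_K+\vac\otimes K$. By (\ref{ephi}), $\Phi$ kills the last two spaces, and it kills $J$. It remains to show that a relation
$$\Phi(w)+d+\Phi(h,\log x)=0\qquad(w\in Q\otimes K,\ d\in O,\ h\in J)$$
forces $d=0$, $h=0$ and $w\in J$.

Suppose that the highest weight occurring in $w$ is $n\ge2$. Write the component of that weight as $\sum_iu^i\otimes f_i$, with the $f_i$ linearly independent over $\C$. The part of the relation that raises weights by $n-1$ reads $\sum_if_iu^i_0=0$. So $u^i\in Q\cap L(-1)V=0$ by Lemma \ref{lzero}, a contradiction. Thus $w\in V_1\otimes K$.

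For $u\in V_1$, skew symmetry gives $u_1\omega=u$. Applying to $\omega$ the part of the relation that lowers weights by one, we get $w'+h\otimes x^{-1}=0$. Hence $h=0$ and $w\in V_1$. Finally, $w_0+d=0$ gives $d=0$ and $w\in J$.
\end{proof}

In the recent preprint \cite[Theorem 1.1]{han}, Han proved the following. If $V$ is simple, rational, $C_2$-cofinite and of CFT type, then $h\mapsto h_0$ is a bijection from $V_1$ onto the space of derivations that kill $\omega$. Combining this with our results we get:

\begin{coro}\label{crational}
Let $V$ be simple, rational, $C_2$-cofinite and of CFT type. Then $\PDer(V)=\Phi(V_K)$, and
$$B(V)\cong U\big(V_K/(\hD V_K+\vac\otimes K)\big)\;\sharp\;\C[\PAut(V)],$$
where the Lie bracket is induced by $(a,b)\mapsto a_0b$.
\end{coro}

\begin{proof}
Han's theorem gives $J=0$. Let $d\in\Der_0(V)$. By Lemma \ref{lzero}, $d\omega=L(-1)h$ with $h\in V_1$, and $0=[d,L(0)]=-h_0$. So $h=0$ and $d\omega=0$. Han's theorem now gives $O=0$. Apply Theorems \ref{thopf} and \ref{tpder}.
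\end{proof}

\section{A simple vertex operator algebra for which $B(V)$ has no antipode}

Li's theorem applies to every simple vertex operator algebra \cite[Corollary 3.9]{li-smash}. In this section we show that Theorem \ref{thopf} does not. The construction is a chiral version of the classical passage from a polynomial map with constant nonzero Jacobian to an endomorphism of a Weyl algebra.

First we recall Alp\"oge's map (see \cite{gao}), with its components in reverse order. It is the map $g=(g^1,g^2,g^3):\C^3\to\C^3$ given by
\begin{align*}
g^1&=2\xi-3\xi^2\eta-\xi^3\zeta,\\
g^2&=\eta+3\xi(1+\xi\eta)^2\zeta+3\xi\eta^2(4+3\xi\eta),\\
g^3&=(1+\xi\eta)^3\zeta+\eta^2(1+\xi\eta)(4+3\xi\eta).
\end{align*}
Its Jacobian determinant is $2$. To check this, put $s=1/\xi$ and $t=\eta+s$. Then $g^2=4t+2s-3g^1t^2$ and $g^3=t^2+ts-g^1t^3$. The map $(\xi,\eta,\zeta)\mapsto(g^1,s,t)$ has Jacobian $\xi$, and the map $(g^1,s,t)\mapsto g$ has Jacobian $2s$. Substitution gives $g(0)=0$ and
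\begin{equation}\label{ecollision}
g(0,0,-\tfrac14)=g(1,-\tfrac32,\tfrac{13}2).
\end{equation}
If $\xi,\eta,\zeta$ are given the degrees $(\delta_1,\delta_2,\delta_3)=(-1,1,2)$, then $g^i$ is homogeneous of degree $\delta_i$.

Let $\Omega$ be the chiral de Rham algebra of $\C^3$ \cite[Section 1]{msv}. It is the free field vertex superalgebra generated by three even conjugate pairs $b^i,a^i$ and three odd conjugate pairs $\theta^i,\bar\theta^i$. We identify $(b^1,b^2,b^3)$ with $(\xi,\eta,\zeta)$. Let $(R^j_i)$ be the inverse of the Jacobian matrix of $g$, so that $\sum_jR^j_i\,\partial g^k/\partial b^j$ is $1$ for $i=k$ and $0$ otherwise. By \cite[(3.17) and Theorem 3.7]{msv}, the formulas
\begin{gather*}
b^i\mapsto g^i(b),\qquad
\theta^i\mapsto\sum_j\frac{\partial g^i}{\partial b^j}\theta^j,\qquad
\bar\theta^i\mapsto\sum_jR^j_i\bar\theta^j,\\
a^i\mapsto\sum_j:\!a^jR^j_i\!:+\sum_{k,l}\frac{\partial R^k_i}{\partial b^l}:\!\theta^l\bar\theta^k\!:
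\end{gather*}
define an endomorphism of the extension of $\Omega$ in which formal power series in the $b^i$ are allowed. Since the Jacobian determinant is a nonzero constant, the $R^j_i$ are polynomials. So the formulas define an endomorphism $\tilde g$ of $\Omega$.

Give $b^i,\theta^i$ the degree $\delta_i$, and give $a^i,\bar\theta^i$ the degree $-\delta_i$. Then $\tilde g$ preserves degree and parity.

\begin{thm}\label{tcounter}
Let $V\subset\Omega$ be the span of the even vectors whose degree is divisible by $3$. Then $V$ has the structure of a simple vertex operator algebra of CFT type, and $\tilde g|_V$ is a vertex algebra endomorphism that is not surjective. In particular, the bialgebra $B(V)$ is not a Hopf algebra.
\end{thm}

\begin{proof}
For any $\nu$, a conjugate pair of free fields has a standard conformal vector for which the two generators have weights $\nu$ and $1-\nu$. Take the sum of these vectors for which $b^i$ and $\theta^i$ have weight $\nu_i$, where
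$$(\nu_1,\nu_2,\nu_3)=(\tfrac23,\tfrac13,\tfrac23).$$
This conformal vector is even of degree zero, so it lies in $V$. All twelve generators have positive weight. Hence the weight spaces of $\Omega$ are finite-dimensional, and the space of weight zero is $\C\vac$. As $\nu_i\equiv\delta_i/3\pmod\Z$, the weights of $V$ are integers. Thus $V$ is a vertex operator algebra of CFT type.

The Fock space $\Omega$ is irreducible under the modes of its generators. So for $0\ne v\in V$, the vectors $w_nv$ with $w\in\Omega$ and $n\in\Z$ span $\Omega$ (cf. \cite[Proposition 4.5.6]{ll}). Projecting onto $V$ along the other components of the grading by parity and by degree modulo $3$, we see that those with $w\in V$ span $V$. Thus $V$ is simple.

The map $\tilde g$ preserves two further gradings of $\Omega$. One is the weight grading of \cite{msv}, in which $b^i,\theta^i$ have weight $0$ and $a^i,\bar\theta^i$ have weight $1$. The other is the fermionic charge. The component of weight $0$ and charge $0$ is $\C[\xi,\eta,\zeta]$, and $\tilde g$ acts on it by $p\mapsto p\circ g$. The polynomial $\xi^3$ belongs to $V$ and separates the two points in (\ref{ecollision}). Hence it is not in the image of $\tilde g$.

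The $K$-linear extension of $\tilde g|_V$ is therefore a group-like element of $B(V)$ that is not invertible. So $B(V)$ has no antipode.
\end{proof}

\begin{thebibliography}{JKLT}

\bibitem[Bu]{bu} G. Buhl, A spanning set for VOA modules, \emph{J. Algebra} {\bf 254} (2002), 125--151.

\bibitem[DRY]{dry} C. Dong, L. Ren and C. Yang, Hopf actions on vertex algebras, arXiv:2310.08506.

\bibitem[EK]{ek} P. Etingof and D. Kazhdan, Quantization of Lie bialgebras, V, \emph{Selecta Math. (N.S.)} {\bf 6} (2000), 105--130.

\bibitem[GN]{gn} M. Gaberdiel and A. Neitzke, Rationality, quasirationality and finite $W$-algebras, \emph{Comm. Math. Phys.} {\bf 238} (2003), 305--331.

\bibitem[G]{gao} S. Gao, Counterexamples to the Jacobian conjecture in dimensions greater than two, arXiv:2608.00222. (Contains an account of the counterexample announced by L. Alp\"oge in July 2026.)

\bibitem[Ha]{han} J. Han, Inner derivations and automorphism groups of vertex operator algebras, arXiv:2611.28814.

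\bibitem[HLX]{hlx} J. Han, H. Li and Y. Xiao, Cocommutative vertex bialgebras, arXiv:2107.07290.

\bibitem[Hu]{hu} Y.-Z. Huang, Differential equations and intertwining operators, \emph{Commun. Contemp. Math.} {\bf 7} (2005), 375--400.

\bibitem[JKLT]{jklt} N. Jing, F. Kong, H. Li and S. Tan, Deforming vertex algebras by vertex bialgebras, arXiv:2101.01464.

\bibitem[LL]{ll} J. Lepowsky and H. Li, \emph{Introduction to Vertex Operator Algebras and Their Representations}, Progress in Math. {\bf 227}, Birkh\"auser, 2004.

\bibitem[L1]{li-sc} H. Li, The physics superselection principle in vertex operator algebra theory, \emph{J. Algebra} {\bf 196} (1997), 436--457.

\bibitem[L2]{li-simple} H. Li, Simple vertex operator algebras are nondegenerate, \emph{J. Algebra} {\bf 267} (2003), 199--211.

\bibitem[L3]{li-pseudo} H. Li, Pseudoderivations, pseudoautomorphisms and simple current modules for vertex algebras, arXiv:math/0503041.

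\bibitem[L4]{li-smash} H. Li, A smash product construction of nonlocal vertex algebras, arXiv:math/0511344.

\bibitem[LS]{ls} H. Li and J. Sun, Twisted tensor products of nonlocal vertex algebras, arXiv:1104.3793.

\bibitem[MSV]{msv} F. Malikov, V. Schechtman and A. Vaintrob, Chiral de Rham complex, \emph{Comm. Math. Phys.} {\bf 204} (1999), 439--473; arXiv:math/9803041.

\bibitem[Mi]{mi} M. Miyamoto, Modular invariance of vertex operator algebras satisfying $C_2$-cofiniteness, \emph{Duke Math. J.} {\bf 122} (2004), 51--91; arXiv:math/0209101.

\bibitem[Mon]{mon} S. Montgomery, \emph{Hopf Algebras and Their Actions on Rings}, CBMS {\bf 82}, Amer. Math. Soc., 1993.

\bibitem[Mor]{mor} Y. Moriwaki, On classification of conformal vectors in vertex operator algebra and the vertex algebra automorphism group, arXiv:1810.04899.

\bibitem[N]{na} W. Nahm, Quasi-rational fusion products, \emph{Internat. J. Modern Phys. B} {\bf 8} (1994), 3693--3702.

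\bibitem[S]{sw} M. Sweedler, \emph{Hopf Algebras}, Benjamin, New York, 1969.

\end{thebibliography}

\end{document}
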